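\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\T}{\mathbf{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\px}{\partial_x}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Global dynamics of the kinetic derivative nonlinear Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

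\begin{document}
\maketitle

\begin{abstract}
We determine the long time behavior of every solution of the dissipative kinetic derivative nonlinear Schr\"odinger equation on the torus, for initial data of any size in $H^s$, $s>1/4$. A solution with nonzero mean converges exponentially to its mean. A solution with zero mean and nonzero helicity converges exponentially to a nonzero plane wave. Every other nonzero solution decays exactly like $t^{-1/2}$ and is asymptotic to a sum of two Fourier modes, with quantized amplitudes and logarithmic phase corrections. All these final states occur, and in each of the last two classes an open dense set of data selects the lowest wave numbers. This settles a problem raised by Kishimoto and Tsutsumi. As a by-product, we justify the non-dissipative limit to the derivative NLS in $H^s$, $s>1/2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the behavior as $t\to\infty$ of solutions to the kinetic derivative NLS on $\T=\R/2\pi\Z$:
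\begin{alignat}{2}
\partial_tu-i\px^2u&=\alpha\px\big[|u|^2u\big]+\beta\px\big[\cH(|u|^2)u\big],&\qquad t>0,\ &x\in\T,\label{eq}\\
u(0,x)&=\phi(x),&&x\in\T.\label{ic}
\end{alignat}
Here $\cH$ is the Fourier multiplier with symbol $-i\sgn(n)$. Unless otherwise stated,
\[ \alpha\in\R,\qquad b:=-\beta>0. \]
The equation describes Alfv\'en waves in a collisionless plasma, and the nonlocal term accounts for their nonlinear Landau damping (see Mj\o lhus and Wyller \cite{MW}). For $\beta=0$ it is the derivative NLS.

\subsection{Dissipation and invariants}

All spatial integrals and norms are taken with respect to $dx/2\pi$, and $f=\sum_n\hat f(n)e^{inx}$. We define the \emph{mass}, the \emph{mean} and the \emph{helicity} by
\[ M(f):=\sum_n|\hat f(n)|^2,\qquad \mu(f):=\hat f(0),\qquad K(f):=\sum_{n\ne0}\frac{|\hat f(n)|^2}{n}. \]
With $D_x:=|\px|$, a solution satisfies
\begin{equation}\label{mass}
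\frac{d}{dt}M(u)=-b\big\|D_x^{1/2}(|u|^2)\big\|_{L^2}^2 .
\end{equation}
The damping acts only on the variation of $|u|$. It degenerates at $u=0$, and it does not affect the plane waves
\begin{equation}\label{pw}
Ae^{i(nx-n^2t+\alpha nA^2t+\theta)},\qquad A>0,\ n\in\Z,\ \theta\in\R .
\end{equation}
On the other hand, the mean is conserved, and so is the helicity if the mean is zero (Lemma~\ref{lem:inv}). We claim no novelty for these laws. The quantity $K$ is the magnetic helicity of the wave, and the idea that its conservation drives a damped wave toward low wave numbers comes from the physics literature; see \cite{MW} and Fl\aa, Mj\o lhus and Wyller \cite{FMW}.

\subsection{Previous results}

Kishimoto and Tsutsumi \cite{KT1} found that the resonant part of \eqref{eq} contains the parabolic term $-bM(u)D_xu$, and they obtained global solutions for small data in $H^s(\T)$, $s>1/2$. In \cite{KT2}, they proved global well-posedness for all data in $H^s(\T)$, $s>1/4$, together with a time-independent $H^1$ bound for smooth solutions. These results, recalled in Theorem~\ref{thm:KT}, are our starting point.

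The long time behavior was left open in \cite[Subsection~1.5]{KT2}. The authors expected that each solution either decays or approaches one of the waves \eqref{pw}. They asked which alternative holds for a given solution, and noted that it was unknown whether the second one ever occurs for data with more than one mode. They also asked whether solutions converge to those of the derivative NLS as $\beta\to0$.

On the real line, Kishimoto and Lee have since proved global well-posedness in $H^2$ \cite{KL1}, and modified scattering for small data in a weighted space \cite{KL2}. We know of no earlier theorem on the asymptotics of \eqref{eq} on the torus, even for small data.

\subsection{Main results}

By a solution we mean the global solution of \cite{KT2}. Our first theorem describes all of them.

\begin{thm}\label{thm:main}
Let $s>1/4$ and $\phi\in H^s(\T)\setminus\{0\}$. Let $u$ be the solution of \eqref{eq}--\eqref{ic}, and put $\mu=\mu(\phi)$, $K=K(\phi)$. The following expansions hold as $t\to\infty$, in $H^\sigma(\T)$ for every $\sigma\ge0$.
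\begin{enumerate}
\item[(i)] If $\mu\ne0$, there is $\gamma>0$ such that $u=\mu+O(e^{-\gamma t})$.
\item[(ii)] If $\mu=0$ and $K\ne0$, there are $n\in\Z$ with $0<nK\le M(\phi)$, $\theta\in\R$ and $\gamma>0$ such that
\[ u=\sqrt{nK}\,e^{i(nx-n^2t+\alpha n^2Kt+\theta)}+O(e^{-\gamma t}). \]
\item[(iii)] If $\mu=K=0$, there are integers $p,q\ge1$ and $\theta_\pm\in\R$ such that
\[ u=\frac{e^{i\Theta_+}}{\sqrt{2bqt}}+\frac{e^{i\Theta_-}}{\sqrt{2bpt}}+O(t^{-\frac12-\delta}) \]
for every $0<\delta<\delta_{p,q}$, where
\begin{align*}
\Theta_+&:=px-p^2t+\frac{\alpha}{2b}\Big(2+\frac pq\Big)\log t+\theta_+,\\
\Theta_-&:=-qx-q^2t-\frac{\alpha}{2b}\Big(2+\frac qp\Big)\log t+\theta_-,\\
\delta_{p,q}&:=\min\Big\{1,\ \frac{1+\min\{p,q\}}2\Big(\frac1p+\frac1q\Big)-\frac12\Big\}>0 .
\end{align*}
\end{enumerate}
\end{thm}

Thus a solution decays to zero if and only if $\mu=K=0$. This is the case, for example, for all real-valued data with zero mean. No nonzero solution decays faster than $t^{-1/2}$, and in case (iii) the limit of $tM(u(t))$ can only take the values $\frac1{2b}(\frac1p+\frac1q)$. An explicit range for $\gamma$ is given in Section~\ref{sec:pw}.

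The second theorem concerns the integers $n,p,q$. For fixed $s>1/4$, let
\begin{align*}
X_\pm&:=\{\phi\in H^s:\mu(\phi)=0,\ \pm K(\phi)>0\},\\
\Sigma&:=\{\phi\in H^s\setminus\{0\}:\mu(\phi)=K(\phi)=0\}.
\end{align*}
Let $\cB_n$ and $\cB_{p,q}$ be the sets of data for which (ii), respectively (iii), holds with the indicated integers.

\begin{thm}\label{thm:gen}
Let $s>1/4$.
\begin{enumerate}
\item[(i)] Each of the sets $\cB_n$ $(n\neq0)$ and $\cB_{p,q}$ $(p,q\ge1)$ contains smooth data with more than one Fourier mode.
\item[(ii)] In the $H^s$ topology, $\cB_{\pm1}$ is open and dense in $X_\pm$, and $\cB_{1,1}$ is open and dense in $\Sigma$.
\end{enumerate}
\end{thm}

A generic solution in $X_\pm$ therefore relaxes to a state of least mass for its helicity, $M=|K|$, in agreement with Taylor's relaxation principle \cite{Ta}. In particular, every plane wave with $|n|\ge2$ is unstable under mean-zero perturbations, whatever its amplitude. A generic decaying solution has the universal form
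\[ u=\sqrt{\frac{2}{bt}}\;e^{i(\theta-t)}\cos\Big(x-x_0+\frac{3\alpha}{2b}\log t\Big)+O(t^{-\frac32+\eps}),\qquad \eps>0, \]
whose leading term depends on the datum only through the symmetry parameters $\theta$ and $x_0$.

The energy estimate used for Theorem~\ref{thm:main} is uniform as $\beta\to0$. It also answers the question on the non-dissipative limit for $s>1/2$.

\begin{thm}\label{thm:limit}
Let $s>1/2$, and let $u^0\in C([0,T];H^s(\T))$ solve \eqref{eq}--\eqref{ic} with $\beta=0$. Then the solutions $u^\beta$ with the same datum converge to $u^0$ in $C([0,T];H^s(\T))$ as $\beta\uparrow0$.
\end{thm}

For $s=1$ this applies to all data and all $T<\infty$, since the derivative NLS is globally well-posed in $H^1(\T)$ by a theorem of Bahouri and Perelman \cite{BP}.

\subsection{Outline of the proof}

An interaction Morawetz identity, the periodic analogue of those of Planchon and Vega \cite{PV} and Colliander, Grillakis and Tzirakis \cite{CGT}, shows that
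\[ \int_0^\infty\sum_{n,k}(n-k)^2|\hat u(t,n)|^2|\hat u(t,k)|^2\,dt<\infty . \]
Outside $\Sigma$, this forces the solution onto a single mode. On $\Sigma$, the positive and negative frequencies balance each other, and we obtain a global $L^4_t$ bound for the Wiener norm of $u$.

The main difficulty lies in the decaying case. The parabolic term $-bM(u)D_xu$ vanishes in the limit, while the nonlinearity loses a derivative, so one has to exclude that $u/\|u\|_{L^2}$ escapes to high frequencies. We first construct a modified energy for each $H^s$ whose time derivative has a nonpositive quartic part and a sextic part without loss of derivatives. This gives time-independent bounds in all Sobolev spaces. (For modified energies obtained from normal forms see, e.g., \cite{HITW}; for the present equation see \cite{KT2,KL1}.) By interpolation, losing a derivative then costs only an arbitrarily small power of the amplitude, and a normal form transformation in the sense of Shatah \cite{Sh} reduces \eqref{eq} to its resonant part. For the resonant system, the positive and negative parts of the helicity define two probability distributions on the positive integers. We show that their moments are monotone up to integrable errors and that their variances tend to zero. The limits are Dirac masses, located at $p$ and $q$.

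For Theorem~\ref{thm:gen} we follow a scheme from parabolic theory (Henry \cite{He}), using a cone condition as in Mallet-Paret and Sell \cite{MS}. The difference of two solutions which remain near the same unstable final state must lie in a proper cone. If such solutions filled an open set, the linearized flow could not have dense range. We prove that it does, by a linear version of the gauge transformation of \cite{KT2} and the backward uniqueness argument of Bardos and Tartar \cite{BT}.

\subsection{Related results and open problems}

The long time behavior of degenerately damped equations on the torus has been studied by G\'erard and Grellier \cite{GG} for the Szeg\H{o} equation and by Gassot \cite{Ga} for the Benjamin--Ono equation. Those works use the integrability of the undamped equation, which plays no role here. Shakarov \cite{Sk} obtained sharp decay rates for a Schr\"odinger equation with local nonlinear damping, for data near spatially constant states.

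The linearizations computed below suggest that $\cB_n$ and $\cB_{p,q}$ are submanifolds of $X_\pm$ and $\Sigma$, of real codimension $2(|n|-1)$ and $2(p+q-2)$ respectively. We do not prove this. Nor do we treat the dependence of the relaxation time on $\beta$, or the range $s\le1/2$ in Theorem~\ref{thm:limit}.

\subsection{Notation and plan of the paper}

The projections onto the zero, nonzero, positive and negative frequencies are $P_0$, $P_{\ne0}$, $P_+$, $P_-$. The operator $\px^{-1}$ has symbol $(in)^{-1}$ for $n\ne0$ and annihilates constants. We put $\jb{\xi}:=(1+\xi^2)^{1/2}$ and $\|f\|_\cA:=\sum_n|\hat f(n)|$. The operator $\cV:=\alpha+\beta\cH$ has symbol $v(k):=\alpha+ib\sgn k$. For a solution $u$, we write
\[ c_n:=\hat u(t,n),\qquad \fm:=|u|^2,\qquad \fp:=\Im(\bar uu_x),\qquad V:=\cV\fm . \]
Then $V$ is real and $u_t=iu_{xx}+(Vu)_x$. Implicit constants may depend on $\alpha$, $\beta$ and the Sobolev exponents.

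Section~\ref{sec:mor} contains the Morawetz estimate and Section~\ref{sec:energy} the higher order bounds. Parts (i) and (ii) of Theorem~\ref{thm:main} are proved in Section~\ref{sec:pw}, and part (iii) in Section~\ref{sec:decay}. Theorem~\ref{thm:gen} is proved in Section~\ref{sec:gen}, and Theorem~\ref{thm:limit} in Appendix~\ref{sec:app}.

\section{Interaction Morawetz estimate}\label{sec:mor}

We shall use the following results.

\begin{thm}[{\cite[Theorems 1.2 and 3.1, Corollary 3.2, Proposition 4.2]{KT2}}]\label{thm:KT}
Let $s>1/4$. For $\phi\in H^s\setminus\{0\}$, the problem \eqref{eq}--\eqref{ic} has a global solution, unique in the local solution spaces of \cite{KT2}. It satisfies $M(u(t))>0$ for all $t$, and it is smooth for $t>0$, and for $t\ge0$ if $\phi$ is smooth. For each $T>0$, the map $\phi\mapsto u$ is continuous from $H^s\setminus\{0\}$ to $C([0,T];H^s)\cap L^2(0,T;H^{s+1/2})$. If $\phi$ is smooth and $\|\phi\|_{H^1}\le R$, then
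\begin{equation}\label{H1}
\sup_{t\ge0}\|u(t)\|_{H^1}^2+\int_0^\infty\|D_x^{1/2}\fm_x\|_{L^2}^2\,dt\le C_R .
\end{equation}
\end{thm}

It follows that
\begin{equation}\label{cont}
\phi\mapsto u(t)\ \text{ is continuous from $H^s\setminus\{0\}$ to $H^\sigma$, for all $t>0$ and $\sigma\in\R$.}
\end{equation}
Indeed, if a sequence of data converges in $H^s$, then a subsequence of the solutions converges in $H^{s+1/2}$ at almost every time, and this step can be repeated.

\begin{lem}\label{lem:inv}
The identity \eqref{mass} holds for $t>0$, and $\mu(u(t))=\mu(\phi)$. If $\mu(\phi)=0$, then $K(u(t))=K(\phi)$.
\end{lem}

\begin{proof}
We have $\frac d{dt}M=2\Re\int\bar u(Vu)_x=\int V_x\fm$, which is \eqref{mass}. Next, $\dot c_n=-in^2c_n+in\widehat{Vu}(n)$, so $c_0$ is constant. If $c_0=0$, then
\[ \frac d{dt}K=2\Re\sum_{n}i\widehat{Vu}(n)\bar c_n=2\Re\Big(i\int V|u|^2\Big)=0 . \]
Both $\mu$ and $K$ are continuous on $L^2$, so their conservation extends to $t=0$.
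\end{proof}

Replacing $\phi$ by $u(1)$ does not affect the assertions of Theorem~\ref{thm:main}. \emph{Until the end of Section~\ref{sec:decay}, we therefore assume that $\phi$ is smooth and nonzero.} Let $J:=\int\fp=\sum n|c_n|^2$, $\xi_0:=J/M$, and
\[ W:=M\|u_x\|_{L^2}^2-J^2=M\|u_x-i\xi_0u\|_{L^2}^2=\frac12\sum_{n,k}(n-k)^2|c_n|^2|c_k|^2 . \]

\begin{prop}\label{prop:mor}
If $\|\phi\|_{H^1}\le R$, then $\int_0^\infty W\,dt\le C_R$.
\end{prop}

\begin{proof}
The equation gives
\begin{align*}
\fm_t&=-2\fp_x+V\fm_x+2V_x\fm,\\
\fp_t&=\tfrac12\fm_{xxx}-2(|u_x|^2)_x+V\fp_x+3V_x\fp .
\end{align*}
Put $\tilde\fm:=\fm-M$, $\tilde V:=P_{\ne0}V$ and $I:=\int\fp\,\px^{-1}\fm$. Since $\fm|u_x|^2=\frac14\fm_x^2+\fp^2$, the terms without $V$ contribute
\[ \int\Big(2|u_x|^2-\frac12\fm_{xx}\Big)\tilde\fm-2\int\fp(\fp-J)=\|\fm_x\|_{L^2}^2-2W \]
to $\dot I$. The contribution of $P_0V$ vanishes. Hence
\begin{gather*}
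\dot I=\|\fm_x\|_{L^2}^2-2W+\int\fp\Psi+2M\int\fp\tilde V,\\
\Psi:=2V_x\px^{-1}\fm-\tilde V\tilde\fm+\px^{-1}(\tilde V\fm_x+2V_x\tilde\fm).
\end{gather*}
We have $\|\Psi\|_{L^2}\lesssim\|\fm_x\|_{L^2}^2$, and $\|\fp\|_{L^2}\le C_R$ by \eqref{H1}. For the last term, write
\[ M\fp=J\fm+M\Im\big(\bar u(u_x-i\xi_0u)\big). \]
The second summand has $L^1$ norm at most $MW^{1/2}$. As $\tilde V$ has mean zero,
\[ \Big|2M\int\fp\tilde V\Big|\le C_R\big(\|\fm_x\|_{L^2}^2+W^{1/2}\|\fm_x\|_{L^2}\big). \]
Thus $W\le-\dot I+C_R\|\fm_x\|_{L^2}^2$. Since $|I|\le C_R$, the claim follows from \eqref{H1}.
\end{proof}

\begin{cor}\label{cor:dich}
\begin{enumerate}
\item[(i)] If $\phi\in\Sigma$ and $\|\phi\|_{H^1}\le R$, then $M(u(t))\to0$ and $\int_0^\infty\|u\|_\cA^4\,dt\le C_R$.
\item[(ii)] If $\phi\notin\Sigma$, there are $A>0$ and $n\in\Z$ such that
\[ |c_n|\to A,\qquad \sum_{k\ne n}|c_k|^2\to0,\qquad \|\fm-A^2\|_{L^\infty}\to0 . \]
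If $\mu\ne0$, then $n=0$ and $A=|\mu|$. If $\mu=0$, then $A^2=nK\le M(\phi)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) On $\Sigma$ we may define
\begin{equation}\label{kappa}
\kappa:=\sum_{n>0}\frac{|c_n|^2}{n}=\sum_{n<0}\frac{|c_n|^2}{|n|}>0 .
\end{equation}
Each of $P_\pm u$ has mass at least $\kappa$. By the Cauchy--Schwarz inequality,
\[ W\ge\sum_{n>0>k}(|n|+|k|)|c_n|^2|c_k|^2\ge\kappa\sum_n|n||c_n|^2\ge\frac12M^2 . \]
Since $M$ is nonincreasing, it tends to zero. For $\lambda\ge1$, we also have
\[ \|u\|_\cA^2\le\sum_n\frac1{\lambda^2+(n-\xi_0)^2}\,\Big(\lambda^2M+\frac WM\Big)\lesssim\lambda M+\frac{W}{\lambda M}. \]
The choice $\lambda=1+W^{1/2}/M$ gives $\|u\|_\cA^4\lesssim M^2+W\lesssim W$.

(ii) Since $M\ge\max\{|\mu|^2,|K|\}$, Lemma~\ref{lem:inv} shows that $M$ decreases to a limit $A^2>0$. By \eqref{H1}, $u$ is bounded in $H^1$ and $u_t$ in $H^{-1}$, so $u$ is uniformly continuous in $H^{3/4}$. The nonnegative functions $\|\tilde\fm\|_{L^\infty}^2$ and $M^2-\sum|c_k|^4\le2W$ are thus integrable and uniformly continuous, and hence tend to zero. It follows that $M-\max_k|c_k|^2\to0$. For large $t$ the maximizing index is unique, and by continuity it is a constant $n$. The last assertions follow by letting $t\to\infty$ in the conservation laws.
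\end{proof}

\section{Uniform bounds in higher Sobolev spaces}\label{sec:energy}

The aim of this section is the following bound.

\begin{prop}\label{prop:Hs}
For every integer $s\ge1$, we have $\sup_{t\ge0}\|u(t)\|_{H^s}<\infty$. If $\phi\in\Sigma$ and $\|\phi\|_{H^1}\le R$, then $\sup_{t\ge0}\|u(t)\|_{H^s}\le C_{s,R}\|\phi\|_{H^s}$.
\end{prop}

We consider two kinds of pairs of weights $(g,h)$. The second is needed only in the appendix.
\begin{enumerate}
\item[(a)] $g(\xi)=\jb\xi^s$ and $h(\xi)=\xi^s$, where $s\ge1$ is an integer.
\item[(b)] $g(\xi)=h(\xi)=\jb\xi^s\omega(\xi)$, where $s>1/2$ and $\omega\ge1$ is an even $C^1$ function, nondecreasing on $[0,\infty)$, with $\jb\xi|\omega'|\le\omega$.
\end{enumerate}
In both cases $g^2/\jb\xi$ is nondecreasing in $|\xi|$, $g(2\xi)\lesssim g(\xi)$, and $|h|+\jb\xi|h'|\lesssim g$. Set $\|u\|_g^2:=\sum g(n)^2|c_n|^2$ and
\[ \mathcal D(u):=\int_0^1\sum_k|k|\Big|\sum_lh(l+\tau k)c_{l+k}\bar c_l\Big|^2d\tau . \]

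\begin{lem}\label{lem:energy}
For each $\Gamma>0$ there is a functional $E$ such that $E(u)\sim_\Gamma\|u\|_g^2$ whenever $\|u\|_\cA\le\Gamma$, and smooth solutions satisfy
\begin{equation}\label{dE}
\frac d{dt}E(u)+b\mathcal D(u)\le C\|u\|_\cA^4\|u\|_g^2 .
\end{equation}
The constants depend on the weights, and they are uniform for $0<b\le1$.
\end{lem}

\begin{proof}
Let $E_0:=\sum_n|c_n|^2\int_0^1h(\tau n)^2d\tau$ and $f(\xi):=\int_0^\xi h^2$. As $V$ is real, symmetrization gives
\begin{align*}
\dot E_0&=\sum_{k,j}i\big(f(j+k)-f(j)\big)\hat V(k)c_j\bar c_{j+k}\\
&=\sum_{k,l,j}ikv(k)\,\Pi_{k,l,j}\int_0^1h(j+\tau k)^2\,d\tau ,
\end{align*}
where $\Pi_{k,l,j}:=c_{l+k}\bar c_lc_j\bar c_{j+k}$. Define
\[ \chi_{k,l,j}:=\int_0^1h(j+\tau k)\frac{h(l+\tau k)-h(j+\tau k)}{l-j}\,d\tau\quad(l\ne j),\qquad\chi_{k,j,j}:=0, \]
so that
\[ \int_0^1h(j+\tau k)^2d\tau=\int_0^1h(l+\tau k)h(j+\tau k)\,d\tau-(l-j)\chi_{k,l,j}. \]
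Since $\Re(ikv(k))=-b|k|$, we obtain
\[ \dot E_0=-b\mathcal D(u)-\Re\sum_{k,l,j}ik(l-j)v(k)\chi_{k,l,j}\Pi_{k,l,j}. \]
The linear part of the equation contributes $-2ik(l-j)\Pi_{k,l,j}$ to $\dot\Pi_{k,l,j}$. Hence, with
\[ E_1:=-\frac12\Re\sum_{k,l,j}v(k)\chi_{k,l,j}\Pi_{k,l,j}, \]
the expression $\frac d{dt}(E_0+E_1)+b\mathcal D$ consists only of the sextic terms obtained by inserting the nonlinearity into one factor of $E_1$.

If $\max\{|\xi|,|\xi'|\}=r$, then $|h(\xi)-h(\xi')|\lesssim|\xi-\xi'|g(r)/\jb r$. This follows from the mean value theorem when $|\xi-\xi'|\le\jb r/2$, and from $|h|\lesssim g$ otherwise. Therefore
\[ |\chi_{k,l,j}|\lesssim g(N)^2/\jb N,\qquad N:=\max\{|l|,|l+k|,|j|,|j+k|\}. \]
The derivative in the nonlinearity costs at most $N$, so the coefficients of the sextic terms are $O(g(N)^2)$. In each quartic or sextic monomial, the frequencies have a vanishing signed sum. Thus the two largest are comparable, and they are $\gtrsim N$. Placing these two factors in $\ell^2$ and the others in $\ell^1$, we bound the sextic terms by $C\|u\|_\cA^4\|u\|_g^2$, and we get
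\[ |E_1|\lesssim\|u\|_\cA^2\sum_n\jb n^{-1}g(n)^2|c_n|^2 . \]
Now $E_0+M\sim\|u\|_g^2$. Separating high and low frequencies, we see that $|E_1|\le\frac12E_0+C_\Gamma M$ if $\|u\|_\cA\le\Gamma$. Since $M$ is nonincreasing, $E:=E_0+E_1+(C_\Gamma+1)M$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Hs}]
We use the weights (a), with $\Gamma$ given by \eqref{H1}. For $\phi\in\Sigma$, the claim follows from \eqref{dE}, Corollary~\ref{cor:dich}~(i) and the Gronwall inequality.

Let $\phi\notin\Sigma$; the constants may now depend on the solution. By Corollary~\ref{cor:dich}~(ii), for large $t$ we have $|u|\ge A/2$, so $1/\bar u$ is bounded in $H^1$. A polynomial $Q$ of degree at most $s$ satisfies $|Q(1)|^2\lesssim\int_0^1|Q|^2d\tau$. Hence $\|D_x^{1/2}(\bar u\px^su)\|_{L^2}^2\lesssim\mathcal D(u)$. Multiplication by an $H^1$ function is bounded on $H^{1/2}$, and so
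\[ \|u\|_{H^{s+1/2}}^2\lesssim\mathcal D(u)+\|u\|_{H^s}^2 . \]
Together with \eqref{dE} and $\|u\|_{H^s}^2\le\eps\|u\|_{H^{s+1/2}}^2+C_\eps M$, this gives $\dot E+cE\le C$ for large $t$. Thus $E$ is bounded.
\end{proof}

\section{Convergence to plane waves}\label{sec:pw}

\subsection{A dichotomy lemma}

The following lemma will be applied to solutions here, and to differences of solutions in Section~\ref{sec:gen}. Let $F_k$, $k\ge0$, be finite dimensional real Euclidean spaces. Let $\mathcal X^\sigma$ be the space of sequences $y=(y_k)$, $y_k\in F_k$, with $\|y\|_\sigma^2:=\sum\jb k^{2\sigma}|y_k|^2<\infty$. We call a block diagonal operator $L=\bigoplus L_k$ \emph{parabolic} if there is $c>0$ such that, for all large $k$,
\[ (L_ky_k,y_k)_k\le-ck\,(y_k,y_k)_k \]
for a scalar product $(\cdot,\cdot)_k$ on $F_k$ which is equivalent to the given one uniformly in $k$.

\begin{lem}\label{lem:cone}
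Let $L$ be parabolic and $\sigma\in\R$. Let $\nu_-<\nu_+$ with $\nu_+>0$, and assume that no eigenvalue of any $L_k$ has real part in $[\nu_-,\nu_+]$. Write $y=y^>+y^<$ for the spectral decomposition corresponding to real parts above and below this interval. There are $\eps_0,C>0$ with the following property. Suppose that $y\in C^1([t_0,\infty);\mathcal X^r)$ for all $r$, that $y^>$ is bounded, and that
\begin{equation}\label{pert}
\|\dot y-Ly\|_{\sigma-1/2}\le\eps_0\|y\|_{\sigma+1/2}\qquad(t\ge t_0).
\end{equation}
Then, for $t\ge t_0$,
\[ \|y^>(t)\|_\sigma\le C\|y^<(t)\|_\sigma,\qquad\|y(t)\|_\sigma\le Ce^{\nu_-(t-t_0)}\|y(t_0)\|_\sigma . \]
\end{lem}

\begin{proof}
Note that $y^>$ ranges in a finite dimensional space. For large $k$ we use the scalar products $(\cdot,\cdot)_k$. On each of the remaining blocks, we choose a scalar product for which the two spectral subspaces are orthogonal, $L_k-\nu_+$ is positive definite on the first, and $L_k-\nu_-$ is negative definite on the second. In the resulting equivalent norms, $G_+:=\|y^>\|_\sigma^2$ and $G_-:=\|y^<\|_\sigma^2$ satisfy
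\begin{align*}
\dot G_+&\ge2\nu_+G_++c\|y^>\|_{\sigma+1/2}^2-C\eps_0\|y\|_{\sigma+1/2}^2,\\
\dot G_-&\le2\nu_-G_--c\|y^<\|_{\sigma+1/2}^2+C\eps_0\|y\|_{\sigma+1/2}^2 .
\end{align*}
For small $\eps_0$, we get $\frac d{dt}(G_+-G_-)\ge2\nu_+(G_+-G_-)$. As $G_+$ is bounded, $G_+\le G_-$ at all times. By finite dimensionality, $\|y\|_{\sigma+1/2}\lesssim\|y^<\|_{\sigma+1/2}$. After decreasing $\eps_0$, we conclude that $\dot G_-\le2\nu_-G_-$.
\end{proof}

\subsection{Linearization at a plane wave}

Fix $n\in\Z$. Where $c_n\neq0$, write
\begin{equation}\label{polar}
u=e^{i(nx+\theta(t))}\big(a(t)+w(t,x)\big),\qquad a=|c_n|,\quad P_0w=0 .
\end{equation}
We expand
\[ \cV(|a+w|^2)(a+w)=\alpha a^3+\alpha a^2w+a^2\cV(w+\bar w)+Q, \]
where $Q=Q(a,w)$ collects the terms which are quadratic or cubic in $w$. Then \eqref{eq} becomes
\begin{equation}\label{mod}
\begin{aligned}
\dot a&=-n\Im P_0Q,\qquad \dot\theta=-n^2+\alpha na^2+\frac na\Re P_0Q,\\
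w_t&=L^aw+(\px+in)P_{\ne0}Q-\frac{in}a(\Re P_0Q)w,
\end{aligned}
\end{equation}
with
\[ L^aw:=iw_{xx}+(\alpha a^2-2n)w_x+a^2(\px+in)\cV(w+\bar w). \]
When $n\ne0$, we consider only solutions with zero mean, so that $\hat w(-n)=0$.

\begin{lem}\label{lem:spec}
Let $A>0$ and $n\in\Z$. On the space $\{\hat w(0)=\hat w(-n)=0\}$, the operator $L^A$ is parabolic and has no eigenvalue on the imaginary axis. It has an eigenvalue with positive real part if and only if $|n|\ge2$.
\end{lem}

\begin{proof}
Put $\rho:=A^2(\alpha+ib)$. For $k\ge1$, the operator $L^A$ acts on $(\hat w(k),\overline{\hat w(-k)})$ by the matrix
\[ L_k=ik(\alpha A^2-2n)+i\begin{pmatrix}-k^2+\rho(k+n)&\rho(k+n)\\ \rho(k-n)&k^2+\rho(k-n)\end{pmatrix}. \]
With $\zeta:=\rho-n$, its eigenvalues are $ik\big[\alpha A^2-2n+\rho\pm(\zeta^2+k^2-n^2)^{1/2}\big]$. Their real parts are
\begin{equation}\label{rates}
-k(bA^2\pm d_k),\qquad d_k:=\big|\Im(\zeta^2+k^2-n^2)^{1/2}\big| .
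\end{equation}
Since $\Im\zeta=bA^2$, we have
\[ 2\big(d_k^2-(bA^2)^2\big)=|\zeta^2+k^2-n^2|-|\zeta^2|-(k^2-n^2). \]
As $\zeta^2\notin[0,\infty)$, the strict triangle inequality shows that the right-hand side is negative for $k>|n|$ and positive for $k<|n|$. Hence both real parts are negative for $k>|n|$, and they have strictly opposite signs for $k<|n|$. For $k=|n|$, the condition $\hat w(-n)=0$ defines an invariant complex line, on which the eigenvalue has real part $-2kbA^2$.

Finally, as $k\to\infty$ we have $d_k\to0$ and $L_k=\mathrm{diag}(-ik^2,ik^2)+O(k)$. Thus $L_k$ is diagonalized by a matrix of the form $\mathrm{Id}+O(k^{-1})$, and $L^A$ is parabolic.
\end{proof}

The instability in this lemma is the modulational instability caused by resonant particles, which is known in the physics literature \cite{MW}.

\begin{proof}[Proof of Theorem~\ref{thm:main} (i) and (ii)]
Take $A,n$ from Corollary~\ref{cor:dich}~(ii), and use \eqref{polar} for large $t$. By Proposition~\ref{prop:Hs} and interpolation, $w\to0$ in every Sobolev space. For $\sigma\ge1$, \eqref{mod} gives
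\[ \|w_t-L^Aw\|_{H^{\sigma-1/2}}\le C\big(|a-A|+\|w\|_{H^{\sigma+1/2}}\big)\|w\|_{H^{\sigma+1/2}}, \]
so \eqref{pert} holds for large $t$. Let $\gamma>0$ be smaller than every positive number of the form $k(bA^2\pm d_k)$, $k\ge1$. Lemma~\ref{lem:cone}, with $\nu_-=-\gamma$ and small $\nu_+>0$, yields $\|w\|_{H^\sigma}=O(e^{-\gamma t})$.

If $n=0$, then $c_0=\mu$, and (i) is proved. If $n\ne0$, conservation of helicity gives $a^2=nK+O(\|w\|_{L^2}^2)$. By \eqref{mod}, $\dot\theta=-n^2+\alpha n^2K+O(e^{-2\gamma t})$, and (ii) follows by integration.
\end{proof}

\section{Decaying solutions}\label{sec:decay}

In this section $\phi\in\Sigma$.

\subsection{Normal form}

The $n$-th Fourier coefficient of $\mathcal N(u):=(Vu)_x$ is the sum of the terms $inv(n_1-n_2)c_{n_1}\bar c_{n_2}c_{n_3}$ over $n_1-n_2+n_3=n$. On this set,
\[ \Phi:=n^2-n_1^2+n_2^2-n_3^2=2(n-n_1)(n-n_3). \]
The terms with $\Phi=0$ form the resonant part $\mathcal N_0(u):=\sum_n\Lambda_n(u)c_ne^{inx}$, where
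\begin{equation}\label{Lambda}
\Lambda_n(f):=i\alpha n\big(2M(f)-|\hat f(n)|^2\big)-bn\sum_k\sgn(n-k)|\hat f(k)|^2 .
\end{equation}
We remove the other terms by setting $z:=u+\mathcal T(u)=\sum z_ne^{inx}$, with
\[ \widehat{\mathcal T(u)}(n):=-\sum_{\substack{n_1-n_2+n_3=n\\ \Phi\ne0}}\frac{nv(n_1-n_2)}{\Phi}c_{n_1}\bar c_{n_2}c_{n_3}. \]
Note that $z_0=0$.

\begin{lem}\label{lem:nf}
For every $\sigma\ge2$, $\mathcal T$ is given by a bounded real trilinear map on $H^\sigma$. Moreover,
\begin{equation}\label{nf}
z_t=iz_{xx}+\mathcal N_0(z)+\mathcal R(u),
\end{equation}
where $\mathcal R$ is a finite sum of real multilinear maps of degree at least five, bounded from $H^{\sigma+1}$ to $H^\sigma$.
\end{lem}

\begin{proof}
If $\Phi\ne0$, then $|n|\le2|n-n_j|\jb{n_j}$ for $j=1,3$. The symbol of $\mathcal T$ is therefore $O(\min\{\jb{n_1},\jb{n_3}\})$, and hence is controlled by the second largest input frequency. Young's inequality and $\sum\jb n|\hat f(n)|\lesssim\|f\|_{H^2}$ give the first claim. The equation \eqref{nf} holds with
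\[ \mathcal R(u)=d\mathcal T(u)[\mathcal N(u)]+\mathcal N_0(u)-\mathcal N_0(u+\mathcal T(u)). \]
This proves the second claim, since the trilinear maps defining $\mathcal N$ and $\mathcal N_0$ are bounded from $H^{\sigma+1}$ to $H^\sigma$.
\end{proof}

\subsection{Selection of two modes}

For $j=0,1,2,3$, define
\[ M_j^\pm(f):=\sum_{\pm n>0}|n|^{j-1}|\hat f(n)|^2,\qquad N_j^\pm(f):=\frac{M_j^\pm(f)}{M_0^\pm(f)} . \]
Then $N_j^\pm(f)$ is the $j$-th moment of the probability distribution
\[ \pi^\pm_n:=\frac{|\hat f(\pm n)|^2}{nM_0^\pm(f)},\qquad n\ge1 . \]
In particular, $N_1^\pm\ge1$, and $N_{j+1}^\pm\ge N_j^\pm N_1^\pm$ by H\"older's inequality.

\begin{prop}\label{prop:sel}
There are integers $p,q\ge1$ such that, as $t\to\infty$,
\begin{equation}\label{sel}
t|z_p|^2\to\frac1{2bq},\qquad t|z_{-q}|^2\to\frac1{2bp},\qquad t\sum_{n\ne p,-q}|z_n|^2\to0 .
\end{equation}
Moreover, for each $R>0$ there are $\eps_R,C_R>0$ such that, if $\|\phi\|_{H^{100}}\le R$ and $M(u(t_0))\le\eps_R$ for some $t_0\ge0$, then
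\begin{equation}\label{usc}
\begin{aligned}
p&\le N_1^+(u(t_0))+C_RM(u(t_0))^{5/6},\\
q&\le N_1^-(u(t_0))+C_RM(u(t_0))^{5/6}.
\end{aligned}
\end{equation}
\end{prop}

\begin{proof}
In this proof the constants depend on the solution only through $R$. By Corollary~\ref{cor:dich}, a time $t_0$ as above exists however small $\eps_R$ is. We work on $[t_0,\infty)$, where the quantity $\kappa$ of \eqref{kappa} satisfies $\kappa\le M\le\eps_R$.

By Proposition~\ref{prop:Hs}, $\|u\|_{H^{100}}\lesssim1$. Interpolation between $H^{-1/2}$ and $H^{100}$ gives $\|u\|_{H^3}^2\lesssim\kappa^{23/24}$. Write $M_j^\pm$, $N_j^\pm$ for the functionals evaluated at $z(t)$. Since $M_j^\pm=M_j^\pm(u)+O(\|u\|_{H^3}^4)$, for small $\eps_R$ we have
\begin{equation}\label{compare}
M_0^\pm=\kappa+O(\|u\|_{H^3}^4)=\kappa\big(1+O(\kappa^{11/12})\big),\qquad N_1^\pm=N_1^\pm(u)+O(\kappa^{7/8}).
\end{equation}
For $\pm n>0$, \eqref{Lambda} reads
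\[ \Re\Lambda_n(z)=-b|n|\Big(M_1^\mp+\sum_{\pm k>0}\sgn(|n|-|k|)|z_k|^2\Big). \]
Using \eqref{nf} and symmetrizing in $n,k$, we find for $j=0,1,2$ that
\begin{equation}\label{moments}
\dot M_j^\pm=-2bM_1^\mp M_{j+1}^\pm-b\sum_{n,k>0}|n^j-k^j||z_{\pm n}|^2|z_{\pm k}|^2+O(\|u\|_{H^3}^6).
\end{equation}
For $j=0$ the sum vanishes, and so
\begin{equation}\label{inverse}
\frac d{dt}\frac1{M_0^+}=2bN_1^+N_1^-\frac{M_0^-}{M_0^+}+O\big(\kappa^{-2}\|u\|_{H^3}^6\big).
\end{equation}
The error is $O(\kappa^{7/8})$. Hence $\dot M_0^+\le-b(M_0^+)^2$ if $\eps_R$ is small, and
\begin{equation}\label{integrable}
\int_{t_0}^\infty\kappa^{11/6}\,dt\lesssim\int_{t_0}^\infty(M_0^+)^{-1/6}(-\dot M_0^+)\,dt\lesssim\kappa(t_0)^{5/6}.
\end{equation}
For $j=1,2$, we discard the sum in \eqref{moments} and use the quotient rule:
\begin{equation}\label{monotone}
\dot N_j^\pm+2bM_1^\mp\big(N_{j+1}^\pm-N_j^\pm N_1^\pm\big)\lesssim\kappa^{-1}\|u\|_{H^3}^6+\kappa^{-2}\|u\|_{H^3}^8\lesssim\kappa^{11/6}.
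\end{equation}
The second term on the left is nonnegative, and the right-hand side is integrable. Thus $N_1^\pm$ and $N_2^\pm$ have finite limits. Put $p:=\lim N_1^+$ and $q:=\lim N_1^-$. The bounds \eqref{usc} follow from \eqref{compare}, \eqref{integrable} and \eqref{monotone}.

By \eqref{inverse} and \eqref{compare}, $tM_0^\pm\to1/(2bpq)$. In particular, $\int^\infty M_1^\mp\,dt=\infty$. On the other hand, \eqref{monotone} with $j=1$ gives
\[ \int_{t_0}^\infty M_1^\mp\big(N_2^\pm-(N_1^\pm)^2\big)\,dt<\infty . \]
The variances $N_2^\pm-(N_1^\pm)^2$ converge, so their limits must be zero. Hence $\sum_n(n-p)^2\pi_n^+\to0$. This forces $p$ to be an integer, with $\pi^+_p\to1$ and $\sum_{n\ne p}n\pi^+_n\to0$. The same holds for $\pi^-$ and $q$, and \eqref{sel} follows.
\end{proof}

\subsection{Rates and phases}

We introduce the variables
\[ \tau:=\log t,\qquad Z:=\sqrt t\,e^{-it\px^2}z,\qquad \varrho:=t^{3/2}e^{-it\px^2}\mathcal R(u). \]
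By \eqref{nf}, their Fourier coefficients satisfy
\begin{equation}\label{Z}
\frac{dZ_n}{d\tau}=\Big(\frac12+\Lambda_n(Z)\Big)Z_n+\varrho_n .
\end{equation}
Let $\mathcal O_{p,q}$ be the torus consisting of the functions
\[ (2bq)^{-1/2}e^{i(px+\theta_1)}+(2bp)^{-1/2}e^{i(-qx+\theta_2)},\qquad\theta_1,\theta_2\in\R . \]
On $\mathcal O_{p,q}$, the quantity $\frac12+\Re\Lambda_n$ takes the value
\begin{equation}\label{ell}
\ell_n=\begin{cases}\frac12\big(1-\frac{|n|}p-\frac{|n|}q\big)\le-\delta_{p,q}&(n>p\ \text{ or }\ n<-q),\\[3pt]
\frac12\big(1-\frac np+\frac nq\big)>0&(-q<n<p).\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} (iii)]
Fix $0<\delta<\delta'<\delta_{p,q}$. Since $\kappa\sim t^{-1}$, Proposition~\ref{prop:Hs} and interpolation give $\|u\|_{H^\sigma}=O(t^{-1/2+\eps})$ for all $\sigma$ and $\eps>0$. As $\delta<1$, it follows that
\begin{equation}\label{small}
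\|\varrho\|_{H^\sigma}+\sqrt t\,\|u-z\|_{H^\sigma}=O(e^{-\delta\tau}).
\end{equation}
By \eqref{sel}, $\frac12+\Re\Lambda_n(Z)=\ell_n+o(1)|n|$, uniformly in $n\neq p,-q$.

For large $\tau$, this quantity is at most $-\delta'$ for all $n\notin[-q,p]$. By \eqref{Z} and Duhamel's formula, the part of $Z$ with these frequencies is $O(e^{-\delta\tau})$ in $H^\sigma$. For $-q<n<p$, the same quantity is eventually positive, while $Z_n\to0$. Integrating \eqref{Z} from infinity, we get
\[ |Z_n(\tau)|\le\int_\tau^\infty|\varrho_n|\,d\tau'=O(e^{-\delta\tau}). \]

Consequently $N_1^+N_1^-=pq+O(t^{-\delta})$. By \eqref{compare} and the decay of $\|u\|_{H^3}$, the right-hand side of \eqref{inverse} is $2bpq+O(t^{-\delta})$. Integration gives $tM_0^\pm=(2bpq)^{-1}+O(t^{-\delta})$, and therefore
\[ |Z_p|^2=\frac1{2bq}+O(e^{-\delta\tau}),\qquad|Z_{-q}|^2=\frac1{2bp}+O(e^{-\delta\tau}). \]
Finally, \eqref{Lambda} and \eqref{Z} yield
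\begin{align*}
\frac d{d\tau}\arg Z_p&=\alpha p\Big(\frac1{2bq}+\frac1{bp}\Big)+O(e^{-\delta\tau}),\\
\frac d{d\tau}\arg Z_{-q}&=-\alpha q\Big(\frac1{2bp}+\frac1{bq}\Big)+O(e^{-\delta\tau}).
\end{align*}
We integrate these relations and return to $u$ by \eqref{small}.
\end{proof}

\section{Generic behavior}\label{sec:gen}

\subsection{The linearized flow}

\begin{lem}\label{lem:dense}
Let $u$ be the solution with smooth datum $\phi\ne0$, and let $T>0$. The linearized equation
\[ w_t=\mathcal L(t)w:=iw_{xx}+\px\big[Vw+u\cV(\bar uw+u\bar w)\big] \]
has a bounded forward propagator $U(t,t')$, $0\le t'\le t\le T$, on every $H^\sigma$. The space $U(T,0)C^\infty(\T)$ is dense in $H^3$.
\end{lem}

\begin{proof}
We say that a family of real linear operators has order $r$ if, for every $\sigma$, it is bounded from $H^{\sigma+r}$ to $H^\sigma$ and depends smoothly on $t\in[0,T]$. Write $\equiv$ for equality modulo operators of order $0$. The commutator of $\cH$ with a smooth function has every negative order. Hence
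\[ \mathcal L\equiv i\px^2+B_0+B_1+B_2, \]
where
\[ B_0:=M(u)(2\alpha\px-bD_x),\qquad B_1:=(f_0+f_1\cH)\px,\qquad B_2w:=u^2\cV\bar w_x, \]
and $f_0:=P_{\ne0}(V+\alpha\fm)$, $f_1:=\beta P_{\ne0}\fm$.

Suppose that $S$ has order $0$, that $B,B'$ have order $1$, and that $[S,i\px^2]\equiv-B'$ and $[S,B]\equiv[S,B']\equiv0$. Differentiating $e^{rS}(i\px^2+B+rB')e^{-rS}$ in $r\in[0,1]$, we see that
\[ e^S(i\px^2+B+B')e^{-S}\equiv i\px^2+B . \]
We apply this first with $B=B_0+B_1$, $B'=B_2$ and the operator of order $-1$
\[ S_2w:=\frac1{2i}u^2\cV\px^{-1}\bar w, \]
and then with $B=B_0$, $B'=B_1$ and
\[ S_1w:=\frac1{2i}\big((\px^{-1}f_0)w+(\px^{-1}f_1)\cH w\big). \]
In both cases the hypotheses follow from the Leibniz rule and the commutator property of $\cH$. The operator $G:=e^{S_1}e^{S_2}$, its inverse and its time derivative have order $0$. Thus $\tilde w:=Gw$ solves
\[ \tilde w_t=(i\px^2+B_0)\tilde w+B_3\tilde w \]
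with $B_3$ of order $0$. The Fourier multiplier $i\px^2+B_0$ generates contractions, so Duhamel's formula gives the first claim.

Since $C^\infty$ is dense in $H^3$, it remains to show that the adjoint of $U(T,0)$ on $H^3$ is injective. Conjugate the equation for $\tilde w$ by $\jb{D_x}^3$ and by the unitary propagator of $i\px^2+2\alpha M\px$. Then use $\int_0^tbM\,dt'$ as the time variable, which is possible because $M>0$. After time reversal, the adjoint equation takes the form
\[ \dot y+D_xy=f,\qquad\|f\|_{L^2}\le C\|y\|_{L^2}, \]
in $L^2$ with its real scalar product. For positive times, $y\in L^2_{\rm loc}H^1\cap H^1_{\rm loc}L^2$. As long as $y\ne0$, the quotient $\lambda:=(D_xy,y)/\|y\|_{L^2}^2$ satisfies
\[ \dot\lambda=\frac{-2\|(D_x-\lambda)y\|_{L^2}^2+2((D_x-\lambda)y,f)}{\|y\|_{L^2}^2}\le\frac{C^2}2, \]
and $\frac d{dt}\log\|y\|_{L^2}\ge-\lambda-C$. Hence a solution with $y(0)\ne0$ cannot vanish in finite time.
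\end{proof}

For smooth $f$ in $X_\pm$ or $\Sigma$, define the tangent space
\[ \mathbb T_f:=\begin{cases}\{\psi\in H^3:P_0\psi=0\}&(f\in X_\pm),\\ \{\psi\in H^3:P_0\psi=0,\ dK(f)\psi=0\}&(f\in\Sigma).\end{cases} \]
If $P_0f=0$ and $P_\pm f\ne0$, then
\begin{equation}\label{retract}
\mathcal P(f):=\big(M_0^-(f)/M_0^+(f)\big)^{1/2}P_+f+P_-f
\end{equation}
belongs to $\Sigma$, and $\mathcal P$ is the identity on $\Sigma$. In particular, smooth functions are dense in $\Sigma$.

\begin{cor}\label{cor:curves}
Let $\mathcal S$ be one of $X_+,X_-,\Sigma$. Let $\phi\in\mathcal S$ be smooth and $T>0$. For every $\psi_*$ in a dense subset of $\mathbb T_{u(T)}$, there are smooth data $\phi^\eta\in\mathcal S$ such that, as $\eta\to0$, we have $\phi^\eta\to\phi$ in $C^\infty$ and the corresponding solutions satisfy
\[ u^\eta(T)=u(T)+\eta\psi_*+o(\eta)\quad\text{in }H^3 . \]
\end{cor}

\begin{proof}
Suppose that $\phi^\eta=\phi+\eta\psi+O(\eta^2)$ in $C^\infty$. The difference $w:=u^\eta-u$ tends to zero in $C([0,T];H^4)$ by Theorem~\ref{thm:KT}, and
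\[ \|w_t-\mathcal Lw\|_{H^3}\le C\|w\|_{H^4}\|w\|_{H^3}. \]
By Duhamel's formula and the Gronwall inequality, $w=O(\eta)$ in $C([0,T];H^3)$, and then $w(T)=\eta U(T,0)\psi+o(\eta)$. Differentiating the conservation laws, we find that $U(T,0)$ preserves the mean, and that $dK(u(T))U(T,0)\psi=dK(\phi)\psi$ if $P_0\psi=0$.

A dense linear subspace meets a closed subspace of finite codimension in a dense subset of the latter. By Lemma~\ref{lem:dense}, the vectors $\psi_*=U(T,0)\psi\in\mathbb T_{u(T)}$ with $\psi$ smooth are therefore dense in $\mathbb T_{u(T)}$. For such a vector, $\psi\in\mathbb T_\phi$. We take $\phi^\eta:=\phi+\eta\psi$ if $\mathcal S=X_\pm$, and $\phi^\eta:=\mathcal P(\phi+\eta\psi)=\phi+\eta\psi+O(\eta^2)$ if $\mathcal S=\Sigma$.
\end{proof}

\subsection{Unstable final states}

The sets $X_\pm\cap C^\infty$ and $\Sigma\cap C^\infty$, with the $C^\infty$ topology, are relatively open in closed subsets of a Fr\'echet space. Hence they are Baire spaces.

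\begin{prop}\label{prop:meagre}
If $\pm n\ge2$, then $\cB_n\cap C^\infty$ is meagre in $X_\pm\cap C^\infty$. If $(p,q)\ne(1,1)$, then $\cB_{p,q}\cap C^\infty$ is meagre in $\Sigma\cap C^\infty$.
\end{prop}

\begin{proof}
\textbf{Step 1}: Plane waves. Fix $n$ with $\pm n\ge2$ and $A>0$. Let $\mathcal F_{A,T}$ be the set of $\phi\in X_\pm\cap C^\infty$ such that
\[ \inf_\theta\|u(t)-Ae^{i(nx+\theta)}\|_{H^4}\le\eps\qquad\text{for all }t\ge T, \]
where $\eps=\eps(n,A)>0$ will be chosen small. This set is closed by \eqref{cont}. We show that it has no interior point.

By \eqref{mod}, the pair $Y:=(a,w)$ solves an autonomous equation
\[ \dot Y=LY+\mathcal E(Y),\qquad L:=0\oplus L^A . \]
Here $\mathcal E$ is smooth from a neighborhood of $(A,0)$ in $\R\times H^{7/2}$ to $\R\times H^{5/2}$, and its derivative vanishes at $(A,0)$. Choose $0<\nu_-<\nu_+$ below all the positive real parts in \eqref{rates}. If $\eps$ is small, the difference $y$ of the coordinates $Y$ of two solutions with data in $\mathcal F_{A,T}$ is bounded and satisfies \eqref{pert} with $\sigma=3$ on $[T,\infty)$. By Lemma~\ref{lem:cone}, at time $T$ it lies in the closed cone
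\begin{equation}\label{cone}
\|y^>\|_3\le C\|y^<\|_3 .
\end{equation}
Suppose that $\phi$ is an interior point of $\mathcal F_{A,T}$. We apply \eqref{cone} to the data $\phi^\eta$ and $\phi$ of Corollary~\ref{cor:curves}, divide by $\eta$, and let $\eta\to0$. By density, the differential of the map $u\mapsto Y$ at $u(T)$ sends all of $\mathbb T_{u(T)}$ into the cone. But this differential maps onto $\R\times\{w\in H^3:\hat w(0)=\hat w(-n)=0\}$, as one sees from \eqref{polar} by fixing $\theta$. By Lemma~\ref{lem:spec}, this space contains a vector with $y^<=0\ne y^>$, a contradiction.

Countably many of the open intervals $\{A':\jb n^4|A'-A|<\eps(n,A)\}$ cover $(0,\infty)$. The corresponding sets $\mathcal F_{A,T}$, with $T$ a positive integer, cover $\cB_n\cap C^\infty$.

\medskip
\textbf{Step 2}: Decaying solutions. Fix $(p,q)\neq(1,1)$. Let $\mathcal F_T$ be the closed set of $\phi\in\Sigma\cap C^\infty$ such that
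\[ \operatorname{dist}_{H^4}\big(\sqrt t\,u(t),\mathcal O_{p,q}\big)\le\eps\qquad\text{for all }t\ge T . \]
For any $\eps>0$, these sets increase with $T$ and cover $\cB_{p,q}\cap C^\infty$. It suffices to show that they have no interior point for some fixed small $\eps$ and all large $T$. The constants below are independent of small $\eps$ and large $T$.

For data in $\mathcal F_T$ with $T$ large, $Z$ stays within $2\eps$ of $\mathcal O_{p,q}$ in $H^4$ for $t\ge T$. We use the coordinates
\[ Y:=(\log Z_p,\ \log Z_{-q},\ Z^\perp), \]
where the logarithms are continuous in time and $Z^\perp$ consists of the modes $n\ne0,p,-q$. By \eqref{Z},
\[ \frac{dY}{d\tau}=\mathcal G(Y)+\Big(\frac{\varrho_p}{Z_p},\ \frac{\varrho_{-q}}{Z_{-q}},\ \varrho^\perp\Big). \]
The map $\mathcal G:\mathbf C^2\times H^{7/2}\to\mathbf C^2\times H^{5/2}$ is smooth, and it does not depend on $\arg Z_p$ or $\arg Z_{-q}$. Its derivative is therefore the same operator $L$ at all points corresponding to $\mathcal O_{p,q}$.

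Since $\Lambda_n$ depends on $Z^\perp$ quadratically, $L$ is block diagonal. On the $n$-th mode of $Z^\perp$, it is multiplication by a number with real part $\ell_n$, so $L$ is parabolic by \eqref{ell}. On the block $\mathbf C^2$, it annihilates the two phase directions. When $Z^\perp=0$, the real parts of the first two components of $\mathcal G$ are $\frac12-bp|Z_{-q}|^2$ and $\frac12-bq|Z_p|^2$. Hence the map induced by $L$ on $(\log|Z_p|,\log|Z_{-q}|)$ is
\[ \begin{pmatrix}0&-1\\-1&0\end{pmatrix}, \]
and this block has eigenvalues $1,-1,0,0$. Choose $0<\nu_-<\nu_+$ below $1$ and below all positive $\ell_n$.

Let $u,\tilde u$ be two solutions with data in $\mathcal F_T$, and put $y:=\tilde Y-Y$. The component $y^>$ does not depend on the phases, so it is bounded. Since $u,\tilde u=O(t^{-1/2})$ in $H^4$, Lemma~\ref{lem:nf} gives
\begin{gather*}
\sqrt t\,\|\tilde u-u\|_{H^{7/2}}\le2\|\tilde Z-Z\|_{H^{7/2}}\lesssim\|y\|_{7/2},\\
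\|\varrho\|_{H^{5/2}}\lesssim t^{-1},\qquad\|\tilde\varrho-\varrho\|_{H^{5/2}}\lesssim t^{-1}\|y\|_{7/2}.
\end{gather*}
On the segment from $Y$ to $\tilde Y$ we have $d\mathcal G=L+O(\eps)$. Thus
\[ \Big\|\frac{dy}{d\tau}-Ly\Big\|_{5/2}\lesssim(\eps+T^{-1})\|y\|_{7/2}. \]
For small $\eps$ and large $T$, Lemma~\ref{lem:cone} gives \eqref{cone} at $t=T$.

Suppose that $\phi$ is an interior point of $\mathcal F_T$. As in Step~1, the differential of $u(T)\mapsto Y$ sends $\mathbb T_{u(T)}$ into the cone. Since $(p,q)\ne(1,1)$, there is $n_0\in\{1,-1\}$ with $-q<n_0<p$. Choose $\zeta\in\mathbf C$ with $|\zeta|=1$ and $\Re(\bar c_{n_0}(T)\zeta)=0$. Then $\psi_*:=\zeta e^{in_0x}$ belongs to $\mathbb T_{u(T)}$, and its image is
\[ \sqrt T\,\big[(0,0,e^{iT}\psi_*)+O(T^{-1})\big]. \]
As $\ell_{n_0}>\nu_+$, the leading term has no component $y^<$. This contradicts \eqref{cone} for large $T$.
\end{proof}

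\subsection{Proof of Theorem~\ref{thm:gen}}

\begin{proof}[Proof of (i)]
By uniqueness and the invariance under translations and phase rotations, the flow preserves the property that the Fourier support lies in a given residue class.

The datum $\phi=e^{inx}+e^{2inx}$ has $M=2$ and $K=3/(2n)$. Its final wave number $n'$ belongs to $n\Z$ and satisfies $0<n'/n\le4/3$. Hence $\phi\in\cB_n$.

The datum $\phi=\eps(\sqrt p\,e^{ipx}+\sqrt q\,e^{-iqx})$ lies in $\Sigma$, and $N_1^+(\phi)=p$, $N_1^-(\phi)=q$. Its Fourier support lies in $p+(p+q)\Z$, so the final integers satisfy $p'\ge p$ and $q'\ge q$. For small $\eps$, \eqref{usc} with $R=1$ and $t_0=0$ gives $p'<p+1$ and $q'<q+1$. Hence $\phi\in\cB_{p,q}$.
\end{proof}

\begin{proof}[Proof of (ii)]
By Theorem~\ref{thm:main}, Proposition~\ref{prop:meagre} and the Baire theorem, $\cB_{\pm1}\cap C^\infty$ is dense in $X_\pm\cap C^\infty$, and $\cB_{1,1}\cap C^\infty$ is dense in $\Sigma\cap C^\infty$. Smooth functions are dense in $X_\pm$ and, by \eqref{retract}, in $\Sigma$. This proves the density statements.

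For $\phi\in X_\pm$, the mass decreases to $|n||K|$. Thus $\phi\in\cB_{\pm1}$ if and only if $M(u(t))<2|K(\phi)|$ for some $t$, which is an open condition.

Finally, let $\phi\in\cB_{1,1}$ and $R:=\|u(1)\|_{H^{100}}+1$. By Theorem~\ref{thm:main}~(iii), there is $t_0>1$ such that
\[ M(u(t_0))<\eps_R,\qquad N_1^\pm(u(t_0))+C_RM(u(t_0))^{5/6}<2 . \]
By \eqref{cont}, these inequalities and $\|u(1)\|_{H^{100}}<R$ persist for data in an $H^s$ neighborhood of $\phi$ in $\Sigma$. Applying \eqref{usc} to the solutions starting at time $1$, we get $p=q=1$ throughout this neighborhood.
\end{proof}

\appendix
\section{The non-dissipative limit}\label{sec:app}

We use the unconditional uniqueness theorem of Kishimoto \cite{Ki}: for $s>1/2$, the problem \eqref{eq}--\eqref{ic} with $\beta=0$ has at most one distributional solution in $C([0,T];H^s(\T))$.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
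We may assume $\phi\ne0$. We claim that for each $R>0$ there is $T_R\in(0,1]$ with the following property. If $-1\le\beta_j<0$, $\beta_j\to0$, and $\phi^j$ are nonzero data converging in $H^s$ with $\|\phi^j\|_{H^s}<R$, then the corresponding solutions $u^j$ converge in $C([0,T_R];H^s)$ to a solution of the derivative NLS. The theorem follows from uniqueness and finitely many applications of this claim, with $R>\sup_{[0,T]}\|u^0\|_{H^s}$.

By continuous dependence for each fixed $\beta_j$, we may take $\phi^j$ smooth. Choose $\Gamma=\Gamma(R)$ with $\|\phi^j\|_\cA\le\Gamma-1$. As long as $t\le1$ and $\|u^j\|_\cA\le\Gamma$, Lemma~\ref{lem:energy} with the weights (b) and $\omega=1$ gives $\|u^j\|_{H^s}\le C_R$. The equation then gives $\|\partial_tu^j\|_{H^{s-2}}\le C_R$. Since $s>1/2$, interpolation yields $\|u^j(t)-\phi^j\|_\cA\le C_Rt^\vartheta$ for some $\vartheta>0$. By a continuity argument, all these bounds hold on an interval $[0,T_R]$ independent of $j$.

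The set $\{\phi^j\}$ is precompact in $H^s$. Hence there is a weight $g$ of type (b), with $\omega(\xi)\to\infty$ as $|\xi|\to\infty$, such that $\sup_j\|\phi^j\|_g<\infty$. By Lemma~\ref{lem:energy}, $\|u^j(t)\|_g$ is bounded uniformly in $j$ and $t\in[0,T_R]$. The Arzel\`a--Ascoli theorem shows that $\{u^j\}$ is precompact in $C([0,T_R];H^s)$. As $H^s$ is an algebra, each limit point solves the derivative NLS with datum $\lim\phi^j$. By uniqueness, the whole sequence converges.
\end{proof}

\end{document}
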